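# Sharp decay for scalar waves on spacetimes with an evanescent ergosurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the uniform rate of local energy decay for $\square_g\psi=0$ on stationary, asymptotically flat spacetimes without horizons whose Killing field is causal, but null on an "evanescent ergosurface". We assume an axial symmetry which is present on the supersymmetric microstate geometries of Bena–Warner type and on the two- and three-charge geometries studied by Eperon–Reall–Santos and Keir. The local energy is then at most $(\log\log t/\log t)^{2k}$ times the initial energy of $k$ derivatives. This rate is attained on every such spacetime, at every large time. Earlier work gave lower bounds only, and only on separable examples. The proof adapts the Carleman and frequency interpolation scheme of Moschidis. We also show that the symmetry is needed: after an arbitrarily small perturbation breaking it, smooth waves can concentrate on the ergosurface and fail to decay at all.

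## 1 Introduction

The decay of solutions to the wave equation

$$\square_g\psi=0 \tag{1.1}$$

is a first test of the stability of a stationary spacetime $(\mathcal M,g)$. On subextremal Kerr, trapping is unstable and waves decay polynomially [DRS]. On Kerr–AdS [HS1, HS2] and on ultracompact stars [K1], trapping is stable and the uniform rate is only logarithmic. On horizonless spacetimes with an ergoregion, waves grow, at least under a unique continuation condition [M2].

Supersymmetric microstate geometries lie on the border between the last two cases. They are smooth horizonless solutions of supergravity, proposed as models of black hole microstates [BW, GW]. Their stationary Killing field $T$ is nowhere spacelike, but it becomes null on a timelike hypersurface, the *evanescent ergosurface*. The conserved energy is therefore non-negative but degenerate. This leads to the following question:

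*Do waves decay in the presence of an evanescent ergosurface and, if so, at what rate?*

We answer it as follows.

**Theorem.** *Let $(\mathcal M,g)$ be stationary, axisymmetric and asymptotically flat, with no horizon and with an evanescent ergosurface. Suppose that the Killing fields span a timelike direction at every point. Then, for data supported in a fixed large ball, every $k\ge1$ and all large $t$,*

$$\sup_\psi\frac{E_{loc}[\psi](t)}{E_k[\psi]}\ \sim\ \Big(\frac{\log\log t}{\log t}\Big)^{2k},$$

*where $E_k$ is the energy of the first $k$ Killing derivatives of $\psi$. Without the axial symmetry, $E_{loc}[\psi](t)$ need not tend to zero.*

Precise statements are given in Section 2.3.

### 1.1 Arbitrary trapping and the results of Burq, Rodnianski–Tao and Moschidis

Burq [B] proved that outside any smooth obstacle the local energy decays like $(\log t)^{-2k}$, with a loss of $k$ derivatives. The underlying resolvent bounds were extended to asymptotically conic manifolds in [CV, RT].

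Moschidis [M1] obtained the same rate on a general class of stationary asymptotically flat spacetimes. He splits a solution at a time frequency $\Lambda$. Below $\Lambda$, a Carleman estimate gives polynomial decay with a constant $e^{C\Lambda}$. Above $\Lambda$, boundedness of the energy gives smallness. One then takes $\Lambda\sim\log t$.

In the absence of a horizon, this argument needs $T$ to be timelike everywhere, so that bounded time frequency forces bounded spatial frequency. That implication fails at an evanescent ergosurface.

### 1.2 Microstate geometries and the results of Eperon–Reall–Santos and Keir

Eperon, Reall and Santos [ERS] observed that an evanescent ergosurface is ruled by stably trapped null geodesics of zero energy, and argued that this should cause a nonlinear instability. On the most symmetric microstate geometries, they found quasinormal modes of large angular momentum $\ell$ with lifetime roughly $e^{2\ell\log\ell}$.

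On those geometries, Keir [K2] proved boundedness statements. He also constructed quasimodes showing that uniform decay is slower than logarithmic. Both works use separation of variables. A logarithmic lower bound on a related soliton is given in [GK].

For a general evanescent ergosurface, Keir [K3] proved a dichotomy. Either some waves concentrate a finite amount of energy in an arbitrarily small region, or the non-degenerate energy can be amplified by an arbitrarily large factor.

To our knowledge, no upper bound on the decay rate of the energy near an evanescent ergosurface has been proved, even in the separable cases.

### 1.3 The main result

Theorem 2.1 supplies this upper bound. Theorem 2.2 gives a matching lower bound without separation of variables, and so covers multi-centre geometries with a single axial symmetry. No condition is placed on the shape of the ergosurface, on the order of vanishing of $g(T,T)$, or on the remaining trapped geodesics.

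### 1.4 Necessity of the assumptions

If $T$ is spacelike somewhere, one is in the unstable setting of [M2]. For Kaluza–Klein asymptotics we consider only waves that are constant along the compact directions, since other waves need not decay [K2]. The axial symmetry cannot be dropped, by Theorem 2.4. That theorem also shows that the first alternative in Keir's dichotomy occurs.

## 2 Statement of the theorems and sketch of the proof

### 2.1 Geometric assumptions on the background spacetime

Let $\mathcal M=\mathbb R\times\Sigma$, where $\Sigma$ is connected and has no boundary, and let

$$g=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad T=\partial_t .$$

The lapse $N>0$, the shift $\beta$ and the Riemannian metric $h$ are smooth and independent of $t$. We set

$$d\mu=N\,d\mathrm{vol}_h,\qquad q=h^{-1}-N^{-2}\beta\otimes\beta .$$

A torus $G=\mathbb R^n/2\pi\mathbb Z^n$, with generators $\Phi_1,\dots,\Phi_n$, acts on $\Sigma$ preserving $N,\beta,h$. We fix a subtorus $G_0\subset G$ of Kaluza–Klein directions. It is trivial for ordinary asymptotically flat spacetimes. **All solutions are taken to be $G_0$-invariant.**

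**Assumption 1 (Asymptotic flatness).** Outside a $G$-invariant compact set, $G_0$ acts freely on $\Sigma$. The quotient is $\{x\in\mathbb R^d:|x|>R_0\}$ with $d\ge3$, and $G$ acts on it by linear isometries. For some $\alpha\in(0,1]$, the push-forwards of $g^{-1}$ and $d\mu$ satisfy

$$g^{-1}=-\partial_t\otimes\partial_t+\sum_i\partial_i\otimes\partial_i+O(r^{-\alpha}),\qquad d\mu=\mathrm{const}\cdot\big(1+O(r^{-\alpha})\big)dx .$$

Here $r=|x|$, and each derivative of the error terms gains a factor $r^{-1}$. We extend $r$ from the far region to a smooth $G$-invariant function $r\ge1$ on $\Sigma$.

**Assumption 2 (No ergoregion).** $g(T,T)\le0$ everywhere.

**Assumption 3 (Timelike span).** Wherever $T$ is null, $g(T,\Phi_j)\ne0$ for some $j$.

The *evanescent ergosurface* is the set

$$\mathcal S=\{g(T,T)=0\}\cap\{g(T,Z)=0\text{ for all generators }Z\text{ of }G_0\}\subset\Sigma .$$

### 2.2 Examples of spacetimes satisfying Assumptions 1–3

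**Multi-centre geometries in five dimensions** [BW, BGL, GW]. These have the form

$$g=-Z^{-2}\big(dt+\mathsf m\,(d\vartheta+A)+\varpi\big)^2+Z\big(V^{-1}(d\vartheta+A)^2+V\,dy^2\big),\qquad y\in\mathbb R^3,$$

where $A$ and $\varpi$ are one-forms on $\mathbb R^3$. In terms of harmonic functions $V,K^I,L_I,M$,

$$Z^3=Z_1Z_2Z_3,\qquad Z_1=\frac{K^2K^3}{V}+L_1\ \text{ (and cyclically)},\qquad \mathsf m=\frac{K^1K^2K^3}{V^2}+\frac{K^IL_I}{2V}+M .$$

Consider any smooth, asymptotically flat, horizonless member of this family for which $t$ is a time function. This is the usual causality condition on the parameters.

Assumption 1 holds with $d=4$, with $G$ generated by $\partial_\vartheta$, and with $G_0$ trivial. Regularity requires $Z_IV>0$. Hence $g(T,T)=-V^2(ZV)^{-2}$ is non-positive and vanishes exactly on $\mathcal S=\{V=0\}$. On $\mathcal S$,

$$g(T,\partial_\vartheta)=-\mathsf mV^2(ZV)^{-2}=-(K^1K^2K^3)^{-1/3}\ne0 .$$

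**The two- and three-charge geometries in six dimensions** [MM, GMS]. These are the backgrounds of [ERS, K2]. In the coordinates used there, let $G$ be generated by $\partial_z$ and the two rotations, and let $G_0$ be generated by $\partial_z$. Take for $T$ the null Killing field $\partial_t+\partial_z$.

Away from $\mathcal S$ we have $g(T,\partial_z)\neq0$. On $\mathcal S$, the products of $T$ with the two rotations are a non-zero constant times $\cos^2\theta$ and $\sin^2\theta$. So Assumption 3 holds.

### 2.3 Statement of the results

We write $q(d\psi)$ for $q(d\psi,d\bar\psi)$, where only spatial derivatives enter. The conserved $T$-energy and its commuted versions are

$$E[\psi]=\int_\Sigma\big(N^{-2}|T\psi|^2+q(d\psi)\big)d\mu,\qquad E_k[\psi]=\sum_{i+|\gamma|\le k}E[T^i\Phi^\gamma\psi].$$

Given $R_1>0$, define

$$E_{loc}[\psi](t)=\int_{\{r\le R_1\}}\big(N^{-2}|T\psi|^2+q(d\psi)+|\psi|^2\big)(t,\cdot)\,d\mu,\qquad \delta(t)=\frac{\log\log t}{\log t}.$$

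A solution of (1.1) is called *admissible* if it is smooth and its data at $t=0$ are supported in $\{r\le R_1\}$.

**Theorem 2.1.** *Let Assumptions 1–3 hold. For every $R_1$ and every integer $k\ge1$ there is a constant $C$ such that all admissible solutions satisfy*

$$E_{loc}[\psi](t)\le C\,\delta(t)^{2k}E_k[\psi],\qquad t\ge10 .$$

**Theorem 2.2.** *Let Assumptions 1–3 hold, let $\mathcal S\neq\emptyset$, and let $R_1$ be sufficiently large. For every $k\ge1$ there is $c>0$ such that, for each sufficiently large $t$, some non-zero admissible solution satisfies*

$$E_{loc}[\psi](t)\ge c\,\delta(t)^{2k}E_k[\psi].$$

Although $E$ degenerates on $\mathcal S$, Theorem 2.1 controls all derivatives there.

**Corollary 2.3 (Pointwise decay).** *Let Assumptions 1–3 hold. There is an integer $D$, depending only on $\dim\Sigma$, such that admissible solutions satisfy, for all $j\ge0$, $k\ge1$ and $t\ge10$,*

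$$\sup_{r\le R_1}|\partial^j\psi(t,\cdot)|\le C_{j,k,R_1}\,\delta(t)^k\,E_{k+j+D}[\psi]^{1/2}.$$

**Theorem 2.4.** *There is a smooth family of stationary metrics $g_\varepsilon$, $0\le\varepsilon\le\frac12$, on $\mathbb R\times\mathbb R^3$, all Minkowskian outside a fixed spatially compact set, with the following properties.*

1. *$T$ is timelike away from a fixed torus $\mathcal S$, on which $g_\varepsilon(T,T)$ vanishes to exactly second order.*
2. *$g_0$ satisfies Assumptions 1–3.*
3. *For each $\varepsilon>0$ there is a smooth solution with compactly supported data whose energy within distance $t^{-1/3}$ of $\mathcal S$ stays bounded below as $t\to\infty$.*

### 2.4 Sketch of the proof of Theorem 2.1

We decompose $\psi$ in the time frequency $\omega$ and in the angular frequency $m$. By Assumption 3, the wave operator is elliptic once both are fixed. This use of an axial symmetry also appears in [M2, K3].

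The components with $|m|>\Lambda$, $|\omega|\gtrsim\Lambda$ or $|\omega|\lesssim\Lambda^{-k-1}$ have energy $O(\Lambda^{-2k})$ for all time (Section 4).

The remaining component leaves a compact region at a Carleman cost $e^{C\Lambda}$. It must then cross a centrifugal barrier reaching out to $r\sim\Lambda/|\omega|$. When $T$ is timelike, trapped waves have $|\omega|\gtrsim|m|$, and the barrier has bounded length. Here $\omega$ can stay bounded while $|m|\sim\Lambda$. The barrier then covers about $\log\Lambda$ dyadic scales, each of which costs $e^{C\Lambda}$.

This gives an integrated decay estimate with constant $e^{C\Lambda\log\Lambda}$ (Sections 5 and 6). A dilation identity converts it into polynomial decay (Section 7). The choice $\Lambda\log\Lambda\sim\log t$ completes the proof (Section 8). Theorems 2.2 and 2.4 are proved in Sections 9 and 10.

## 3 Notational conventions and Hardy inequalities

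Constants may depend on the geometry, on $R_1$ and on $k$, but never on $\Lambda$, $m$, $\omega$ or $t$. Integrals and divergences are taken with respect to $d\mu$, and $\|\cdot\|$ is the $L^2(\Sigma)$ norm. We write

$$|\nabla u|^2=h^{-1}(du,d\bar u),\qquad |\partial\psi|^2=|T\psi|^2+|\nabla\psi|^2 .$$

For large $r$, all computations and Sobolev norms refer to the quotient by $G_0$.

The wave operator is

$$\square_g=-N^{-2}T^2+\Gamma T-L,\qquad Lu=-\operatorname{div}(q\,du),\qquad \Gamma u=N^{-2}\beta(u)+\operatorname{div}(N^{-2}u\beta). \tag{3.1}$$

Since $\Gamma$ is skew-adjoint, $E$ is conserved by solutions. For general functions, $\big|\frac d{dt}E[\psi]^{1/2}\big|\lesssim\|\square_g\psi\|$. By Assumption 1, $r$ changes at a bounded rate along causal curves. Thus (1.1) is globally solvable with finite speed of propagation.

Since $g(T,T)=-N^2+|\beta|_h^2$, Assumption 2 means that $q\ge0$. A covector $\xi\ne0$ satisfies $q(\xi)=0$ exactly when $T$ is null and $\xi$ is proportional to $h(\beta,\cdot)=g(T,\cdot)|_{T\Sigma}$. Hence Assumption 3 shows that

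$$Q=q+\sum_j\Phi_j\otimes\Phi_j$$

is positive definite. Fix $R$ so large that $q(du)\ge\frac12|\nabla u|^2$ on $\{r\geq R\}$; it will be enlarged once more in Lemma 5.3. Then

$$|\nabla u|^2\lesssim q(du)+\mathbf 1_{\{r\le R\}}\sum_j|\Phi_ju|^2 . \tag{3.2}$$

We say that $u$ has *mode* $m\in\mathbb Z^n$ if $\Phi_ju=im_ju$ for all $j$. Distinct modes are orthogonal for $E$, $E_k$ and $E_{loc}$.

**Lemma 3.1.** *If $u$ is smooth, compactly supported and of mode $m$, then*

$$\|r^{-1}u\|^2\lesssim\int q(du),\qquad\|\nabla u\|^2\lesssim(1+|m|)^2\int q(du). \tag{3.3}$$

*Proof.* The function $|u|$ is $G$-invariant. By (3.2) and the diamagnetic inequality, $|\nabla|u||^2\lesssim q(d|u|)\le q(du)$. Hardy's inequality in the end, where $d\ge3$, and Poincaré's inequality on a connected compact set give $\|r^{-1}u\|\lesssim\|\nabla|u|\|$. This proves the first bound. The second follows from the first and (3.2). ∎

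In particular, $E_{loc}[\psi](t)\lesssim E[\psi]$ for all $t$.

## 4 Construction of the frequency decomposed components of $\psi$

Let $\psi=\sum_m\psi_m$ be admissible, and let $\Lambda$ be large. Each $\psi_m$ is admissible, and

$$E[\psi_m]\lesssim\Lambda^{-2k}E_k[\psi_m]\qquad\text{if }|m|>\Lambda . \tag{4.1}$$

Now fix $m$ with $|m|\le\Lambda$. On the completion of the compactly supported data of mode $m$ in the norm $E^{1/2}$, time translation is a unitary group $e^{-itH}$. For $f\in C_c^\infty(\mathbb R)$, the operator $f(H)$ acts on solutions as convolution in $t$ with a Schwartz kernel.

Choose an even cut-off $0\le\zeta\le1$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Define

$$\psi_{low}=\zeta(\Lambda^{k+1}H)\psi_m,\qquad\psi_{high}=\big(1-\zeta(H/\Lambda)\big)\psi_m,\qquad\psi_{mid}=\psi_m-\psi_{low}-\psi_{high}.$$

**Lemma 4.1.** $E[\psi_{low}]+E[\psi_{high}]\lesssim\Lambda^{-2k}E_k[\psi_m]$.

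*Proof.* The spectral theorem gives $E[\psi_{high}]\le\Lambda^{-2k}E[T^k\psi_m]$.

For $\psi_{low}$, set $F=(\Gamma\psi_m-N^{-2}T\psi_m)|_{t=0}$. It is supported in $\{r\le R_1\}$, and $\|F\|\lesssim\Lambda E[\psi_m]^{1/2}$ by (3.3). By (3.3) and the Riesz representation theorem, the equation $Lu_0=F$ has a solution of mode $m$ with $\int q(du_0)\lesssim\Lambda^2E[\psi_m]$.

By (3.1), $\tilde\psi=u_0+\int_0^t\psi_m$ is a finite energy solution. It satisfies $T\tilde\psi=\psi_m$ and $E[\tilde\psi]\lesssim\Lambda^2E[\psi_m]$. Therefore

$$E[\psi_{low}]\le4\Lambda^{-2k-2}E[\tilde\psi]\lesssim\Lambda^{-2k}E[\psi_m].\qquad∎$$

Until the end of Section 7 we normalise $E[\psi_m]=1$. The time spectrum of $\psi_{mid}$ lies in $\{\Lambda^{-k-1}\le|\omega|\le2\Lambda\}$. Hence $T^j\psi_{mid}=(-iH)^j\psi_{mid}$ is defined for every $j\in\mathbb Z$.

**Lemma 4.2.** *For fixed $j$, the solution $\Psi=T^j\psi_{mid}$ is bounded in $H^2(\Sigma)$, uniformly in $t$, and*

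$$\sup_t\big(\|\Psi\|+\|\partial\Psi\|\big)+\|r\,\partial\Psi(0)\|\le\Lambda^C. \tag{4.2}$$

*Proof.* Each $T^i\psi_{mid}$ has energy at most $\Lambda^{C_i}$. This bounds $\|\partial\Psi\|$, by (3.3). It also bounds $\|\Psi\|=\|T(T^{j-1}\psi_{mid})\|$.

By (3.1), $L\Psi$ is bounded in $L^2$. The $H^2$ bound follows from the ellipticity of $Q$ on compact sets and of $q$ in the end.

Finally, $\Psi(t)=\int K(s)\psi_m(t+s)\,ds$ with $\int(1+|s|)|K(s)|\,ds\le\Lambda^C$. The function $\psi_m(s)$ is supported in $\{r\le R_1+C|s|\}$, and $\|\partial\psi_m(s)\|\lesssim\Lambda$. This gives the weighted bound. ∎

## 5 A Carleman-type estimate

Set $a=\alpha/2$, and for real $\omega$ define

$$Pu=e^{i\omega t}\square_g(e^{-i\omega t}u)=\omega^2N^{-2}u-i\omega\Gamma u-Lu .$$

**Proposition 5.1.** *Let $\Lambda$ be large, $|m|\le\Lambda$ and $\frac12\Lambda^{-k-1}\le|\omega|\le3\Lambda$. Every $u\in H^2(\Sigma)$ of mode $m$ satisfies*

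$$\int r^{-1-a}\big(|\nabla u|^2+|u|^2\big)\le e^{C\Lambda\log\Lambda}\,\|Pu\|\big(\|Pu\|+\|u\|_{H^1}\big).$$

We write

$$\mathcal N_0=\|u\|_{H^1(r\le R+1)},\qquad\mathcal N_1=\|u\|_{H^1(R+1\le r\le R+2)}.$$

### 5.1 The compact region

The following lemma is an application of Hörmander's method; see [LL]. The choice of weight is that of [FI].

**Lemma 5.2.** *There is $C_1=C_1(R)$ such that $\mathcal N_0\le e^{C_1\Lambda}(\|Pu\|+\mathcal N_1)$.*

*Proof.* On functions of mode $m$, $P$ agrees with the formally self-adjoint elliptic operator

$$\tilde P=\operatorname{div}(Q\,d\,\cdot)-i\omega\Gamma+\omega^2N^{-2}+|m|^2 .$$

Put $\hbar=(C_0\Lambda)^{-1}$. The semiclassical symbol $p$ of $-\hbar^2\tilde P$ is real. It differs from $Q(\xi,\xi)$ by a polynomial of degree one in $\xi$, whose coefficients are $O(C_0^{-1})$ in $C^\infty$.

Choose a function $f$ with no critical points in $\{r\le R+2\}$. One is obtained from a Morse function by moving finitely many critical points into $\{R+2<r<R+3\}$ with a diffeomorphism. Let $\phi=e^{\sigma f}$ and $p_\phi(x,\xi)=p(x,\xi+i\,d\phi)$.

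Suppose first that $p=Q$. On $\{p_\phi=0\}$ we have $|\xi|_Q=|d\phi|_Q$ and $\xi\perp d\phi$. There,

$$\{\operatorname{Re}p_\phi,\operatorname{Im}p_\phi\}=4\nabla_Q^2\phi(\xi,\xi)+4\nabla_Q^2\phi(d\phi,d\phi)=4\phi^3\big(\sigma^4|df|_Q^4+O(\sigma^3)\big).$$

This is positive once $\sigma$ is fixed large. Hence, for some $M_0$ and $c>0$,

$$M_0|p_\phi|^2+\{\operatorname{Re}p_\phi,\operatorname{Im}p_\phi\}\ge c(1+|\xi|)^4\qquad\text{on }\{r\le R+2\}.$$

This inequality persists for the true symbol $p$ if $C_0$ is fixed large.

Write $-\hbar^2e^{\phi/\hbar}\tilde Pe^{-\phi/\hbar}=A+iB$ with $A$ and $B$ symmetric. For small $\hbar$ and $v$ supported in $\{r<R+2\}$, Gårding's inequality gives

$$\|(A+iB)v\|^2\ge\hbar\big\langle\big(M_0A^2+M_0B^2+i\hbar^{-1}[A,B]\big)v,v\big\rangle\gtrsim\hbar\big(\|v\|^2+\|\hbar\nabla v\|^2\big).$$

Apply this to $v=e^{\phi/\hbar}\chi(r)u$, where $\chi=1$ for $r\le R+1$ and $\chi$ is supported in $\{r<R+2\}$. The function $\chi u$ has mode $m$, and $\|[P,\chi]u\|\lesssim\Lambda\mathcal N_1$. Since $\phi$ is bounded, the lemma follows. ∎

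### 5.2 The asymptotically flat region

Here we use a weighted Pohozaev identity, in the manner of [CV, D, RT, M1]. The point is to keep the weight close to a multiple of $\log r$ across the whole barrier.

Let $\tau$, $\rho$ and $\omega$ satisfy

$$R+2\le\rho\le e^{\sqrt\tau},\qquad|\omega|\rho\ge M\tau, \tag{5.1}$$

where $M$ is a large constant. Define $\varphi(r)$ for $r\ge R$ by $\varphi(R)=0$ and

$$\varphi'(r)=\frac\tau r\exp\int_R^r\big(s^{-a}+\tau^{-1/2}\big)\frac{ds}s\qquad\text{for }r\le\rho .$$

On $[\rho,2\rho]$ let $\varphi'$ decrease linearly to $0$, and set $\varphi'=0$ afterwards. Define $w(r)$ by $w(R)=1$ and

$$\frac{rw'}w=2-r^{-a}\quad(r\le2\rho),\qquad\frac{rw'}w=\Big(\frac{2\rho}r\Big)^a\quad(r>2\rho).$$

Then $0\le\varphi\lesssim\tau\log\rho$ and $1\le w\lesssim\rho^2$. Everywhere on $\{r\ge R\}$,

$$w'\ge wr^{-1-a},\qquad\frac{2w}r-w'\ge wr^{-1-a}. \tag{5.2}$$

On $[R,\rho]$ we also have

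$$\frac\tau r\le\varphi'\lesssim\frac\tau r,\qquad|\varphi''|\lesssim\frac{\varphi'}r,\qquad(w\varphi'^2)'=\frac wr\big(r^{-a}+2\tau^{-1/2}\big)\varphi'^2. \tag{5.3}$$

**Lemma 5.3.** *Let $R$, $M$ and $\tau$ be large in terms of the geometry, and let (5.1) hold. If $u\in H^2$ is supported in $\{r>R\}$ and $v=e^{\varphi-i\omega t}u$, then*

$$\int wr^{-1-a}\big(|\partial v|^2+\varphi'^2|v|^2\big)\lesssim\int we^\varphi|Pu|\big(|\partial v|+r^{-1}|v|\big).$$

*Proof.* Let $X$ be the spacetime gradient of $r$, and let $\nabla_\perp$ denote the Euclidean angular gradient. By Assumption 1,

$$X=\partial_r+O(r^{-\alpha}),\qquad\square_gr=\frac{d-1}r+O(r^{-1-\alpha}),$$

$$-(\mathcal L_Xg^{-1})(dv,d\bar v)=\frac2r|\nabla_\perp v|^2+O(r^{-1-\alpha})|\partial v|^2 .$$

The conjugated equation is

$$e^{\varphi-i\omega t}Pu=\square_gv-2\varphi'Xv+\big(g(X,X)\varphi'^2-\square_g\varphi\big)v. \tag{5.4}$$

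Multiply (5.4) by $-w\big(2X\bar v+\frac{d-1}r\bar v\big)$, take the real part and integrate over $\Sigma$. All these quadratic expressions are independent of $t$, so spacetime divergences integrate to zero.

For the first term we use the identity

$$-2\operatorname{Re}\int\square_gv\cdot Y\bar v=-\int\big(\mathcal L_Yg^{-1}+(\operatorname{div}Y)g^{-1}\big)(dv,d\bar v),\qquad Y=wX .$$

The part $w\frac{d-1}{r}$ of $\operatorname{div}Y$ cancels against the contribution of the zeroth order multiplier. The same cancellation occurs when the $\varphi'^2$ term is integrated by parts. The right hand side of (5.4) therefore contributes

$$\int\Big\{(w'+4w\varphi')|Xv|^2+\Big(\frac{2w}r-w'\Big)|\nabla_\perp v|^2+\big(w'\omega^2+(w\varphi'^2)'\big)|v|^2+\mathcal E_1+\mathcal E_2\Big\},$$

where

$$|\mathcal E_1|\lesssim wr^{-1-\alpha}\big(|\partial v|^2+(\varphi'^2+r\varphi'|\varphi''|)|v|^2\big),$$

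$$|\mathcal E_2|\lesssim\frac wr\big(r^{-1}+\varphi'+r|\varphi''|\big)\,|v|\,\big(|Xv|+r^{-1}|v|\big).$$

By (5.2), the terms not involving $\varphi$ control $wr^{-1-a}|\partial v|^2$. We treat the other terms in three regions.

*The region $R\le r\le\rho$.* Since $\alpha=2a$, (5.2) and (5.3) absorb $\mathcal E_1$ when $R$ is large. Moreover,

$$|\mathcal E_2|\le w\varphi'|Xv|^2+Cw\varphi'r^{-2}|v|^2\le w\varphi'|Xv|^2+C\tau^{-1}\frac wr\varphi'^2|v|^2 .$$

For large $\tau$, the last term is absorbed by the $\tau^{-1/2}$ term in (5.3).

*The region $\rho\le r\le2\rho$.* Here $w'\ge w/r$ and $r^{-1}+\varphi'+r|\varphi''|\lesssim|\omega|/M$. For large $M$, both $\mathcal E_2$ and $(w\varphi'^2)'|v|^2$ are absorbed by $w'(|Xv|^2+\omega^2|v|^2)$. Since $\varphi'^2+r\varphi'|\varphi''|\lesssim\omega^2$, the term $\mathcal E_1$ is absorbed as before, and $\varphi'^2|v|^2$ is controlled.

*The region $r\ge2\rho$.* Here $\varphi'=0$, and $\mathcal E_1$ is absorbed as before. Also $r^{-1}\le(2\rho/r)|\omega|/M$, so that

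$$|\mathcal E_2|\lesssim M^{-1}w'\big(|Xv|^2+\omega^2|v|^2\big).$$

Thus the integrand is bounded below by a multiple of $wr^{-1-a}(|\partial v|^2+\varphi'^2|v|^2)$ in all three regions. ∎

### 5.3 Proof of Proposition 5.1

Fix $R$ and $M$ as in Lemma 5.3, and then $C_1$ as in Lemma 5.2. Set

$$\tau=2(R+1)(C_1+1)\Lambda,\qquad\rho=\Lambda^{k+3}.$$

Then (5.1) holds for large $\Lambda$, and $\varphi\lesssim\Lambda\log\Lambda$.

Apply Lemma 5.3 to $\chi(r)u$, where $\chi$ is supported in $\{r>R\}$ and equals $1$ for $r\ge R+\frac12$. In the latter region, $e^\varphi|\nabla u|\le|\nabla v|+\varphi'|v|$ and $|\omega|e^{\varphi}|u|\le|\partial v|$. We obtain

$$e^{2\varphi(R+1)}\mathcal N_1^2+\Lambda^{-C}\int_{r\ge R+1}r^{-1-a}\big(|\nabla u|^2+|u|^2\big)\le C\tau^2e^{2\varphi(R+\frac12)}\mathcal N_0^2+e^{C\Lambda\log\Lambda}\|Pu\|\,\|u\|_{H^1}.$$

By (5.3),

$$2\varphi(R+1)-2\varphi(R+\tfrac12)\ge\frac\tau{R+1}=2(C_1+1)\Lambda .$$

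Now insert Lemma 5.2 on the right. The resulting $\mathcal N_1^2$ term is at most $C\tau^2e^{-2\Lambda}$ times the first term on the left, so it is absorbed. This bounds $\mathcal N_1$ and the integral over $\{r\ge R+1\}$. Lemma 5.2 then bounds $\mathcal N_0$. ∎

## 6 Integrated local energy decay for $\psi_{mid}$

**Proposition 6.1.** *For fixed $j$, the solution $\Psi=T^j\psi_{mid}$ satisfies*

$$\int_0^\infty\!\!\int_\Sigma r^{-1-a}|\partial\Psi|^2\,d\mu\,dt\le e^{C\Lambda\log\Lambda}.$$

*Proof.* Choose a Schwartz function $\theta$ with $|\theta|\ge1$ on $[0,1]$ and with Fourier transform supported in $[-1,1]$. For $s\ge2\Lambda^{k+1}$, the time spectrum of $\Psi_s=\theta(t/s)\Psi$ lies in $\{\frac12\Lambda^{-k-1}\le|\omega|\le3\Lambda\}$.

By (3.1),

$$\square_g\Psi_s=s^{-1}\theta'(t/s)\big(\Gamma\Psi-2N^{-2}T\Psi\big)-s^{-2}\theta''(t/s)N^{-2}\Psi .$$

Hence (4.2) gives

$$\|\square_g\Psi_s\|_{L^2_tL^2}\le s^{-1/2}\Lambda^C,\qquad\|\Psi_s\|_{L^2_tH^1}\le s^{1/2}\Lambda^C .$$

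Apply Proposition 5.1 to the Fourier transform of $\Psi_s$ in $t$, and integrate in $\omega$. By the Cauchy–Schwarz inequality and Plancherel's theorem,

$$\int_0^s\!\!\int_\Sigma r^{-1-a}\big(|\nabla\Psi|^2+|\Psi|^2\big)\le e^{C\Lambda\log\Lambda},$$

uniformly in $s$. The same estimate for $T\Psi$ completes the proof. ∎

## 7 Polynomial decay of the local energy of $\psi_{mid}$

In place of the $r^p$-weighted estimates of [M1], we use a bilinear form of Morawetz's dilation identity [Mo]. It is a time-domain version of the commutator argument of [JMP], and it works for every $\alpha>0$.

**Proposition 7.1.** *For $s\ge1$, we have $E_{loc}[\psi_{mid}](s)\le s^{-\alpha/2}e^{C\Lambda\log\Lambda}$.*

*Proof.* Let $\Psi=T^j\psi_{mid}$ with $j\in\{-1,0,1\}$. Let $f$ be smooth, of mode $m$ and supported in $\{r<R_1+2\}$, with $\|f\|=1$. Let $\Xi$ be the solution with $(\Xi,T\Xi)=(0,f)$ at time $s$. It is compactly supported at each time. By (3.3),

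$$\|r^{-1}\Xi\|+\|\partial\Xi\|\lesssim\Lambda\qquad\text{for all }t .$$

Let $Y$ be a $G$-invariant vector field on $\Sigma$ which projects to $x\cdot\partial_x$ for large $r$. Set $S=tT+Y$, and let $\operatorname{grad}$ denote the spacetime gradient. Define

$$J=(S\bar\Xi)\operatorname{grad}\Psi+(S\Psi)\operatorname{grad}\bar\Xi-g^{-1}(d\Psi,d\bar\Xi)\,S+\tfrac{d-1}2\operatorname{grad}(\Psi\bar\Xi).$$

Both $\Psi$ and $\Xi$ solve (1.1), so

$$\operatorname{div}J=\big(-\mathcal L_Sg^{-1}+(d-1-\operatorname{div}S)\,g^{-1}\big)(d\Psi,d\bar\Xi).$$

The tensor in brackets is independent of $t$, and it vanishes on Minkowski space $\mathbb R^{1+d}$. By Assumption 1,

$$|\operatorname{div}J|\lesssim r^{-\alpha}|\partial\Psi||\partial\Xi| .$$

Let $E(\Psi,\Xi)$ be the sesquilinear form associated with $E$. On each time slice,

$$\int_\Sigma J(t)\,d\mu=-t\,E(\Psi,\Xi)+O\Big(\int_\Sigma r|\partial\Psi||\partial\Xi|+|\Psi||\partial\Xi|+|\Xi||\partial\Psi|\Big),$$

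where $J(t)=dt(J)$. At $t=s$, the error term is at most $\Lambda^C$ because the data of $\Xi$ are supported in $\{r<R_1+2\}$. At $t=0$, it is at most $\Lambda^C$ by the weighted bound in (4.2). The divergence theorem gives

$$s\Big|\int N^{-2}\,T\Psi(s)\,\bar f\Big|\lesssim\Lambda^C+\Lambda s^{1/2}\Big(\int_0^s\!\!\int_\Sigma r^{-2\alpha}|\partial\Psi|^2\Big)^{1/2}.$$

We have $r^{-2\alpha}\le(r^{-1-a})^\alpha$. By Hölder's inequality, Proposition 6.1 and (4.2), the double integral is at most $s^{1-\alpha}e^{C\Lambda\log\Lambda}$. Taking the supremum over $f$, we find

$$\|T^i\psi_{mid}(s)\|_{L^2(r<R_1+2)}\le s^{-\alpha/2}e^{C\Lambda\log\Lambda},\qquad i=0,1,2. \tag{7.1}$$

It remains to bound $q(d\psi_{mid})$. Let $\chi(r)\geq0$ equal $1$ on $\{r\le R_1\}$ and be supported in $\{r<R_1+1\}$. Pair the equation

$$L\psi_{mid}=\Gamma T\psi_{mid}-N^{-2}T^2\psi_{mid}$$

with $\chi\psi_{mid}$, and move $\Gamma$ to the second factor. Every term other than $\int\chi\,q(d\psi_{mid})$ is bounded by one of the norms in (7.1) times $\|\psi_{mid}\|_{H^1}\le\Lambda^C$. ∎

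## 8 The frequency interpolation argument

*Proof of Theorem 2.1.* Combine (4.1), Lemma 4.1 and Proposition 7.1, using $E_{loc}\lesssim E$ for the small components. Summing over $m$, we obtain, for all large $\Lambda$ and all $t\ge1$,

$$E_{loc}[\psi](t)\lesssim\Lambda^{-2k}E_k[\psi]+t^{-\alpha/2}e^{C\Lambda\log\Lambda}E[\psi].$$

For large $t$, take $\Lambda=c/\delta(t)$, with $c$ so small that $C\Lambda\log\Lambda\le\frac\alpha4\log t$. The first term is $O(\delta(t)^{2k})E_k[\psi]$. The second is at most $t^{-\alpha/4}E[\psi]$. For bounded $t$, the estimate follows from $E_{loc}\lesssim E$. ∎

*Proof of Corollary 2.3.* Each $T^i\Phi^\gamma\psi$ is admissible. Theorem 2.1, applied with $R_1+1$, gives

$$\|T^i\Phi^\gamma\psi(t)\|_{L^2(r\le R_1+1)}\lesssim\delta(t)^kE_{k+i+|\gamma|}[\psi]^{1/2}.$$

By (3.1), $\psi$ and all its Killing derivatives solve the elliptic equation

$$\operatorname{div}(Q\,d\psi)=N^{-2}T^2\psi-\Gamma T\psi+\sum_j\Phi_j^2\psi .$$

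Interior elliptic estimates and induction on $l$ bound $\|\psi(t)\|_{H^l(r\le R_1+1/2)}$ by the norms above with $i+|\gamma|\le l+1$. The same holds for the time derivatives of $\psi$. Sobolev embedding completes the proof. ∎

## 9 Sharpness of the decay rate

We prove Theorem 2.2 by cutting off Dirichlet eigenfunctions, as in [HS2, K2]. A variational argument replaces the separation of variables. For real $\omega$, the quadratic form of $-P$ is

$$\mathfrak a_\omega(u)=\int\Big(q(du)-\omega^2N^{-2}|u|^2-2\omega N^{-2}\operatorname{Im}\big(\bar u\,\beta(u)\big)\Big).$$

**Lemma 9.1.** *There is $\omega_*>0$ with the following property. For every large $\lambda$, there are a mode $m$ with $|m|\sim\lambda$, a frequency $\omega\in(0,\omega_*)$, and a non-zero $u\in H_0^1(\{r<4\sqrt\lambda\})$ of mode $m$ such that $Pu=0$ in $\{r<4\sqrt\lambda\}$.*

*Proof.* Fix $x_0\in\mathcal S$, with orbit $O$ and isotropy group $G_{x_0}$. Let $\xi_0=h(\beta,\cdot)|_{x_0}$ and $\nu=(\xi_0(\Phi_j))_j\in\mathbb R^n$. Then

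$$q(\xi_0)=0,\qquad\xi_0(\beta)=N^2,\qquad\nu\ne0 .$$

The vector $\nu$ annihilates the Lie algebras of $G_{x_0}$ and of $G_0$. The characters of $G$ which are trivial on both groups form a lattice of full rank in this annihilator. Hence one of them, $m$, satisfies $|m-\lambda\nu|\le C$.

The covector $\xi_0$ is $G_{x_0}$-invariant and does not vanish on $T_{x_0}O$. We can therefore choose a $G_{x_0}$-invariant complement $W\subset\ker\xi_0$ of $T_{x_0}O$. By the slice theorem, the points $\gamma\cdot\exp_{x_0}y$, with $\gamma\in G$ and $y\in W$ small, form a tubular neighbourhood of $O$. On it, define

$$u_\lambda(\gamma\cdot\exp_{x_0}y)=e^{im\cdot\gamma}\,\zeta(\sqrt\lambda|y|),$$

where $\zeta$ is the cut-off of Section 4. This function is well defined, $G_0$-invariant and of mode $m$.

The differential of its phase is $\lambda\xi+O(1)$, where $\xi=\nu\cdot d\gamma$ is a smooth $G$-invariant one-form equal to $\xi_0$ at $x_0$. The function $q(\xi)$ is smooth and non-negative, and it vanishes on $O$. It is therefore $O(|y|^2)$. Consequently

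$$\int q(du_\lambda)\le C_*\lambda\|u_\lambda\|^2,\qquad\int N^{-2}\operatorname{Im}\big(\bar u_\lambda\beta(u_\lambda)\big)=\big(\lambda+O(\sqrt\lambda)\big)\|u_\lambda\|^2 .$$

Thus $\mathfrak a_{\omega_*}(u_\lambda)<0$ for $\omega_*=C_*$ and all large $\lambda$.

Let $e(\omega)$ be the infimum of $\mathfrak a_\omega(u)/\|u\|^2$ over functions of mode $m$ in $H^1_0(\{r<4\sqrt\lambda\})$. By (3.2), it is finite and attained. It is concave in $\omega$, hence continuous. We have $e(0)>0$ by (3.3), and $e(\omega_*)<0$. So $e(\omega)=0$ for some $\omega\in(0,\omega_*)$. The corresponding minimiser solves $Pu=0$, since $P$ commutes with $G$. ∎

The function $u$ is smooth in the interior, because $\tilde Pu=0$. We next prove an Agmon estimate for it.

**Lemma 9.2.** *We can normalise $u$ so that $\|u\|_{L^2(r\le R)}=1$. Then, for some $c>0$ and all large $\lambda$,*

$$\|u\|_{H^1(r\ge2R)}\le e^{-c\lambda},\qquad\|u\|_{H^1(r\ge\sqrt\lambda)}\le e^{-c\lambda\log\lambda}.$$

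*Proof.* Let $\varphi=c_0\lambda\log(r/R)$ for $r\ge R$, and $\varphi=0$ for $r\le R$. Set $v=e^\varphi u$. The real part of $\langle Pu,e^{2\varphi}u\rangle=0$ reads

$$\mathfrak a_\omega(v)-\int q(d\varphi)|v|^2=0. \tag{9.1}$$

On $\{R\le r\le4\sqrt\lambda\}$, the fields $\Phi_j$ have length $O(r)$, so $\lambda|v|\lesssim r|\nabla v|$. It follows that

$$|\omega v|\lesssim\lambda^{-1/2}|\nabla v|,\qquad q(d\varphi)|v|^2\lesssim c_0^2|\nabla v|^2 .$$

For $c_0$ small and $\lambda$ large, the integrand in (9.1) is therefore at least $\frac14|\nabla v|^2$ in this region. On $\{r\le R\}$, it is at least $c|\nabla v|^2-C\lambda^2|v|^2$, by (3.2).

Hence $\|\nabla v\|\lesssim\lambda\|u\|_{L^2(r\le R)}$, and in particular the right hand side is non-zero. After normalising, we get

$$\|u\|_{H^1(r\ge r_1)}\lesssim\lambda^C(R/r_1)^{c_0\lambda}\qquad\text{for }r_1\ge R .$$

Take $r_1=2R$ and $r_1=\sqrt\lambda$. ∎

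*Proof of Theorem 2.2.* Assume $R_1\ge6R$, and define

$$\Psi=e^{-i\omega t}\zeta(r/\sqrt\lambda)\,u,\qquad\Xi=e^{-i\omega t}\zeta(r/3R)\,u .$$

Let $\psi$ be the solution with the same data as $\Xi$ at $t=0$. It is admissible. By (3.3), $E[\Xi]\gtrsim1$.

The function $\square_g\Xi$ is supported in $\{3R\le r\le6R\}$, where $P$ is elliptic. By Lemma 9.2 and interior estimates, it is $O(e^{-c\lambda})$ in every Sobolev norm. The higher time derivatives of $\psi-\Xi$ at $t=0$ are computed from the equation, so they are also $O(e^{-c\lambda})$. Since $|\omega|\le\omega_*$ and $|m|\lesssim\lambda$, we conclude that

$$E_k[\psi]\lesssim\lambda^{2k}E[\Xi].$$

Lemma 9.2 also gives $E[\Psi-\Xi]\lesssim e^{-c\lambda}$ and $\|\square_g\Psi\|\lesssim e^{-c\lambda\log\lambda}$. By the energy inequality,

$$E[\psi-\Psi](t)^{1/2}\lesssim e^{-c\lambda}+te^{-c\lambda\log\lambda}.$$

Given a large $t$, choose $\lambda=C/\delta(t)$, with $C$ so large that the right hand side tends to $0$ as $t\to\infty$. The energy of $\Psi$ in $\{r\le R_1\}$ is independent of time, and equals $E[\Xi]+O(e^{-c\lambda})$. Hence

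$$E_{loc}[\psi](t)\ge\tfrac12E[\Xi]\gtrsim\lambda^{-2k}E_k[\psi].\qquad∎$$

## 10 Failure of decay without axial symmetry

We now prove Theorem 2.4. The mechanism is that the frequency of oscillation across $\mathcal S$ varies along $\mathcal S$. This drives a wave to ever higher spatial frequency.

**The metrics.** Let $\mathcal S\subset\mathbb R^3$ be a torus of revolution. Use collar coordinates $(x,y,z)$ around it, where $|x|<\frac14$, the variables $y,z$ are $2\pi$-periodic, and $y$ is the azimuthal angle. Let $h$ be an axisymmetric metric which equals $dx^2+dy^2+dz^2$ on the collar and is Euclidean outside a compact set. Define

$$N=1,\qquad\beta=-b\,\partial_y,\qquad b=\zeta(8x)\sqrt{1-4\kappa^2x^2},\qquad\kappa=1+\varepsilon f(y).$$

Here $f$ is smooth and periodic, with $|f|\le1$ and $f(y)=y$ for $|y|\le\frac12$.

Then $g_\varepsilon(T,T)=b^2-1$. It is negative away from $\{x=0\}$, and equals $-4\kappa^2x^2$ nearby. For $\varepsilon=0$, the field $\partial_y$ is Killing and $g_0(T,\partial_y)=-1$ on $\mathcal S$. This proves statements 1 and 2.

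**An approximate solution.** Fix $\varepsilon>0$. On $\{|x|<\frac18,\ |y|<\frac12\}$, and for functions independent of $z$,

$$\square_g=-\partial_t^2-2b\,\partial_t\partial_y-(\partial_yb)\partial_t+\partial_y\,4\kappa^2x^2\,\partial_y+\partial_x^2 .$$

Use $\kappa$ as a coordinate in place of $y$, and set $X=\sqrt{\varepsilon t}\,x$. On a function $e^{i\kappa t}U(t,X,\kappa)$, the derivatives act on $U$ as

$$\partial_t\mapsto i\kappa+t^{-1}\mathcal D,\qquad\partial_y\mapsto\varepsilon(it+\partial_\kappa),\qquad\partial_x^2\mapsto\varepsilon t\,\partial_X^2,$$

where $\mathcal D=t\partial_t+\frac12X\partial_X$. Since $b=1-2\kappa^2X^2/(\varepsilon t)+O(X^4/t^2)$, we find

$$e^{-i\kappa t}\square_g(e^{i\kappa t}U)=\varepsilon t\,\mathcal P_0U+\mathcal P_1U+t^{-1}\mathcal P_2U,$$

with

$$\mathcal P_0=\partial_X^2-4\kappa^2X^2+2\kappa,$$

$$\mathcal P_1=\kappa^2-4\kappa^3X^2-2i\varepsilon(\mathcal D+1+\kappa\partial_\kappa)+8i\varepsilon X^2(\kappa^2\partial_\kappa+\kappa).$$

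The operator $\mathcal P_2$ is of second order in $t\partial_t,\partial_X,\partial_\kappa$. Its coefficients are bounded by a polynomial in $|X|$, uniformly for $t\ge1$.

Let $A\ne0$ be smooth and compactly supported in $\{|\kappa-1|<\varepsilon/2\}$, and set

$$U_0=t^{-1/4}A(\kappa)e^{-\kappa X^2}.$$

Then $\mathcal P_0U_0=0$. Writing $s=4\kappa X^2$, we compute

$$\mathcal P_1U_0=t^{-1/4}e^{-\kappa X^2}\Big[(1-s)\big(\kappa^2A-2i\varepsilon\kappa A'\big)-\frac{i\varepsilon}2(s^2-6s+3)A\Big].$$

The Hermite functions $(1-s)e^{-\kappa X^2}$ and $(s^2-6s+3)e^{-\kappa X^2}$ are eigenfunctions of $\mathcal P_0$, with eigenvalues $-8\kappa$ and $-16\kappa$. Hence the equation

$$\varepsilon t\,\mathcal P_0U_1=-\mathcal P_1U_0$$

has a solution of the form $U_1=t^{-5/4}e^{-\kappa X^2}p(X,\kappa)$. Here $p$ is a polynomial in $X$ whose coefficients are smooth and supported in $\operatorname{supp}A$.

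Define

$$\psi_{app}=\zeta(16x)\,e^{i\kappa t}(U_0+U_1)\quad\text{for }|y|<\tfrac12,$$

and extend it by zero. The errors caused by the cut-off are exponentially small in $t$. Therefore

$$|\square_g\psi_{app}|\lesssim t^{-5/4}(1+|X|)^Ce^{-X^2/4},\qquad\|\square_g\psi_{app}(t)\|\lesssim t^{-3/2}.$$

The change of variables from $x$ to $X$ also shows that

$$\int_{|x|\le t^{-1/3}}|\partial_x\psi_{app}|^2\,d\mu\longrightarrow c_*>0\qquad\text{as }t\to\infty .$$

**The exact solution.** Let $\psi$ be the solution with the same data as $\psi_{app}$ at time $t_0$. It is smooth, and compactly supported at each time. The energy inequality gives

$$E[\psi-\psi_{app}](t)^{1/2}\lesssim\int_{t_0}^\infty t'^{\,-3/2}\,dt'\lesssim t_0^{-1/2}\qquad\text{for all }t\ge t_0 .$$

On the collar, $q(d\psi)\ge|\partial_x\psi|^2$. If $t_0$ is large, it follows that

$$\int_{|x|\le t^{-1/3}}q(d\psi)(t,\cdot)\,d\mu\ge\tfrac12c_*$$

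for all large $t$. This proves statement 3. ∎
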